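\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\title{Optimal Degree Dependence for Local Edge-Coloring\\ Dynamics on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
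\begin{document}
\maketitle
\begin{abstract}
We determine, up to absolute constants, the worst-case spectral gap and log-Sobolev constant of single-edge Glauber dynamics for proper $q$-edge colorings of $n$-vertex trees of maximum degree $\Delta$. The result covers every $q\ge\Delta+1$ except three colors on a path, where the chain is known to be slower. With $s=q-\Delta$, the relaxation time is of order $(q/s)^2n$ for uniformly proposed colors and $(1+q/s^2)n$ for heat-bath updates. The log-Sobolev time is larger by a factor of order $\log q$. The case $s=1$ proves a conjecture of Carlson, Chen, Feng, and Vigoda. We also find the order of the worst-case mixing time when $s\ge\Delta^{\Omega(1)}$, and find it within a factor $O(\log\Delta)$ otherwise. The main tool is a description of the recolorings around a vertex as re-rootings of a critical random tree on the set of colors.
\end{abstract}

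\section{Introduction}
An edge of a properly edge-colored tree can take a new color only if that color is missing at both of its endpoints. When the number $q$ of colors is close to the maximum degree $\Delta$, most edges between vertices of full degree are therefore blocked at any given moment. A local Markov chain must wait for missing colors to meet, and the missing colors move only when other edges are recolored. We ask how much these nested delays slow the chain down.

For $\Delta\ge3$ and $q\ge\Delta+1$, the mixing time is polynomial by a theorem of Delcourt, Heinrich, and Perarnau~\cite{DHP20}. With three colors on a path it is $\Theta(n^3\log n)$~\cite{DGJ06}. Carlson, Chen, Feng, and Vigoda~\cite{CCFV25} obtained relaxation time $O_{\Delta,q}(n)$ for $q\ge\Delta+2$. At $q=\Delta+1$, in the heat-bath normalization, they bounded the relaxation time of the complete regular tree between $\Omega(\Delta n)$ and $\Delta n^{1+O(1/\log\Delta)}$. They conjectured that $\Delta n$ is the correct order for all $\Delta\ge3$.

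Wang~\cite{Wang26} recently proved log-Sobolev inequalities, and hence $O_\Delta(n\log n)$ mixing, for single-edge updates when $q\ge\Delta+2$ and for updates of two neighboring edges when $q\ge\Delta+1$. The constants come from a finite-state comparison on a large ball and are not estimated. That paper asks whether they can be made polynomial in $\Delta$. We find their exact order, and we include the threshold $q=\Delta+1$ for single-edge updates.

\subsection{Main results}
Let $T$ be a tree on $n\ge2$ vertices with maximum degree at most $\Delta$, where $2\le\Delta<q$, and put $s=q-\Delta$. Let $\pi$ be the uniform law on proper $q$-edge colorings of $T$. For a coloring $\sigma$, let $L_e$ be the set of colors not used by the edges adjacent to $e$, and let $\sigma^{e\to b}$ be the result of giving $e$ the color $b\in L_e$.

Glauber dynamics chooses a uniform edge $e$ and moves to $\sigma^{e\to b}$ with probability $r_e$ for each $b\in L_e\setminus\{\sigma(e)\}$. We treat its two standard versions together, each with its own time scale $A$:
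\[
 \text{proposal chain: } r_e=\frac1q,\quad A=\frac{q^2}{s^2};\qquad\qquad
 \text{heat-bath chain: } r_e=\frac1{|L_e|},\quad A=1+\frac q{s^2}.
\]
Write $\nabla_{e,b}g=g(\sigma^{e\to b})-g(\sigma)$ and
\[
 \cE(f,g)=\frac12\sum_e\pi\Bigl[r_e\sum_{b\in L_e}\nabla_{e,b}f\,\nabla_{e,b}g\Bigr],\qquad
 \mathcal D_2(g)=\sum_{\{e,e'\}:\,e\cap e'\ne\varnothing}\pi[\Var_{\{e,e'\}}(g)].
\]
The second sum includes $e=e'$, and its variances are conditional on all other colors. It is the Dirichlet form of the neighboring-edge chain. For the heat-bath chain, $\cE(g,g)=\sum_e\pi[\Var_e(g)]$ is the form $\mathcal D_1$ of~\cite{Wang26}. Finally, put
\[
 \Lambda=\frac{\log q}{\log(1+s)}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, whenever $q\ge\max\{\Delta+1,4\}$, both chains satisfy, for all real $g$ and positive $f$,
\begin{align}
 \Var_\pi(g)&\le CA\,\cE(g,g),\label{eq:PI}\\
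 \Ent_\pi(g^2)&\le CA\log q\;\cE(g,g),\label{eq:LSI}\\
 \Ent_\pi(f)&\le CA\Lambda\,\cE(f,\log f).\label{eq:MLSI}
\end{align}
Their relaxation times are at most $CAn$, and
\begin{equation}\label{eq:mix}
 t_{\mathrm{mix}}(\varepsilon)\le CA\Lambda\,n\log(n/\varepsilon),\qquad 0<\varepsilon\le\tfrac12.
\end{equation}
Moreover, $\Var_\pi(g)\le C\,\mathcal D_2(g)$ and $\Ent_\pi(g^2)\le C\log q\;\mathcal D_2(g)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for both chains and all $q\ge\max\{\Delta+1,4\}$. If some edge of $T$ has two endpoints of degree $\Delta$, then the best constants in \eqref{eq:PI} and \eqref{eq:LSI} are at least $cA$ and $cA\log q$. For every $n\ge n_0(q)$, some $n$-vertex tree of maximum degree $\Delta$ has $t_{\mathrm{mix}}(1/4)\ge cAn\log n$.
\end{theorem}

The only pair with $q\ge\Delta+1$ left out is $(\Delta,q)=(2,3)$, and there \eqref{eq:PI} is false by~\cite{DGJ06}. At $q=\Delta+1$ the heat-bath relaxation time is $O(\Delta n)$ on every tree, as conjectured in~\cite{CCFV25} for complete trees. The mixing bound is optimal up to a factor $O(1/\alpha)$ when $s\ge\Delta^\alpha$, $0<\alpha\le1$. For example, $q\ge(1+\alpha)\Delta$ gives mixing in $O(\alpha^{-2}n\log n)$ steps for arbitrary degrees.\footnote{The heat-bath lower bound $\Omega(\Delta n/s^2)$ on the relaxation time is due to~\cite{CCFV25}. The arXiv version of that paper also states a mixing lower bound $\Omega(\Delta n\log n)$ for $\Delta<q\le2\Delta$. By \eqref{eq:mix}, its implied constant cannot be uniform over this range.} For smaller $s$, our two mixing bounds differ by the factor $\Lambda=O(\log\Delta)$, and we do not know whether it can be removed.

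\subsection{Proof overview}
We measure the dependence of a function on an edge $e$ after averaging over the subtree below $e$, and call the resulting cost $H_e$. The entropy is at most $O(\log q)$ times the sum of these costs. To change the color of $e$, we first move the desired color into the missing set at its lower endpoint. This bounds $H_e$ by the cost of true Glauber moves plus costs $H_{e'}$ of deeper edges. The aim is to give the deeper costs a total coefficient below one, so that they can be absorbed.

When $s$ is large, different target colors use different deeper moves, and this gives a small coefficient. When $s=1$, the direct argument gives a coefficient of order one, as it must on a path. Here we encode a vertex and its children by a random map on the colors. Recoloring a child edge moves the root of a tree in this map. For large $q$, the tree is approximately a critical Galton--Watson tree, and its heavy tail supplies the missing gain. For bounded $q\ge4$, two identities for the re-rooting show that a local recoloring class reveals almost nothing about the missing color, outside an event of superexponentially small probability.

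The decomposition of entropy along a tree follows Martinelli, Sinclair, and Weitz~\cite{MSW04}. Comparing conditional means at an edge and absorbing deeper terms is the strategy of~\cite{CCFV25}, and the reduction to regular trees is from~\cite{DHP20}. Posteriors given a recoloring class were used by Sly and Zhang~\cite{SZ17} and by Wang~\cite{Wang26}, who controlled them through connectivity arguments. Recent theorems for general graphs and line graphs~\cite{Miz26,Haqi26} compare $q$ with the degree of the line graph, so here they require $q\ge2\Delta$. The nonlocal WSK dynamics on trees is analyzed in~\cite{WYZ26}.

\section{Preliminaries}
Throughout, $q\ge4$, and $C$ denotes absolute constants unless it carries subscripts. Until Section~\ref{sec:mix} we work on the infinite rooted $\Delta$-regular tree $\TT$. For a vertex $v$, let $\TT_v$ be the set of edges below $v$, let $X_v$ be the tuple of colors on its child edges, and let $S_v$ be the set of $s$ colors missing at $v$. The free law $\mu$ is generated downward from the root: each $X_v$ is a uniform injective tuple avoiding the color that enters $v$, if there is one. On a finite subtree containing the root, $\mu$ is uniform. The form $\cE$ on $\TT$ is defined using $\mu$.

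Fix a function $f>0$ of finitely many edges. All sums below then have finitely many nonzero terms. For two laws on colorings, define the pseudometric
\[
 \dist(\lambda,\lambda')=\bigl|\sqrt{\lambda(f)}-\sqrt{\lambda'(f)}\bigr|.
\]
If $(\sigma,\sigma')$ is a coupling of $\lambda,\lambda'$ and $\psi$ is jointly convex, then
\begin{equation}\label{eq:jensen}
 \psi(\lambda(f),\lambda'(f))\le\E\,\psi(f(\sigma),f(\sigma')).
\end{equation}
This applies to $\psi(x,y)=(\sqrt x-\sqrt y)^2$. Used conditionally, it says that averaging $f$ can only reduce the cost of a move, provided that the move carries one averaging law to the other. Also, if $g^2$ has the same mean as $f$ under both $\lambda$ and $\lambda'$, then the triangle inequality in $L^2$ gives, for every constant $t\ge0$,
\begin{equation}\label{eq:L2}
 \dist(\lambda,\lambda')^2\le2\lambda\bigl((g-t)^2\bigr)+2\lambda'\bigl((g-t)^2\bigr).
\end{equation}

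When we write $e=vw$, the vertex $w$ is the child. Freeze all colors outside $\{e\}\cup\TT_w$. The color of $e$ is then uniform on the set $U$ of $s+1$ colors not used by the other edges at $v$. Let $\mu_a$ be the conditional law given also $\sigma(e)=a$. Put
\[
 H_e=\E\dist(\mu_a,\mu_b)^2,\qquad K_v=\sum_{e\text{ child edge of }v}H_e,\qquad H=\sum_eH_e.
\]
Here, and in all estimates concerning one edge, $\E$ averages over the frozen colors and over a uniform ordered pair $(a,b)$ of distinct elements of $U$.

Let $\cF_v$ be generated by the colors outside $\TT_v$, and put $f^v=\E[f\mid\cF_v,X_v]$. Changing one child edge of $v$ does not change the laws of the subtrees below the other children. Thus \eqref{eq:jensen} gives, for each child edge $e$ of $v$,
\begin{equation}\label{eq:sibling}
 \frac1s\,\E\sum_{b\in S_v}\psi\bigl(f^v(X_v),f^v(X_v^{e\to b})\bigr)\le\E\,\psi(\mu_a(f),\mu_b(f)).
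\end{equation}

\begin{lemma}\label{lem:holes}
For a nonroot vertex $w$, let $g_w=\E[f\mid\cF_w,S_w]^{1/2}$. Then
\begin{gather}
 \frac1s\,\E\sum_{z\in X_w}\sum_{y\in S_w}\bigl(g_w(S_w-y+z)-g_w(S_w)\bigr)^2\le K_w,\label{eq:BL}\\
 V_w:=\E\Var(g_w\mid\cF_w)\le\frac sq\,K_w.\label{eq:V}
\end{gather}
\end{lemma}
\begin{proof}
Replacing $z$ by $y$ is a bijection from the tuples with missing set $S$ to those with missing set $S-y+z$. So \eqref{eq:BL} follows from \eqref{eq:sibling} and one more application of \eqref{eq:jensen}. Given $\cF_w$, the set $S_w$ is a uniform $s$-subset of $q-1$ colors. The Bernoulli--Laplace chain that performs each exchange at rate one has spectral gap $q-1$~\cite{DS87}. Hence $V_w\le sK_w/(2(q-1))$.
\end{proof}

\section{Local recoloring}\label{sec:local}
In this section $s=1$. Write $x_v$ for the color missing at $v$, and put $N=q-1$ and $d=q-2\ge2$. The cost of the true move at $e=vw$ is
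\[
 D_e=\E\Bigl[\one_{\{x_v=x_w\}}\bigl(\nabla_{e,x_v}\sqrt f\bigr)^2\Bigr].
\]

\subsection{Re-rooting}
Fix the color $c$ entering a vertex $w$. Put $\Gamma=[q]\setminus\{c\}$ and $x=x_w$. Each $y\in\Gamma\setminus\{x\}$ is the color of one child edge of $w$; let $\eta(y)$ be the color missing at the lower end of that edge. Then $x$ is uniform on $\Gamma$. Given $X_w$, the $d$ variables $\eta(y)$ are independent, and $\eta(y)$ is uniform on $[q]\setminus\{y\}$.

Draw an arrow from each $y$ to $\eta(y)$. Only $x$ and $c$ have no outgoing arrow. They are therefore the roots of two disjoint trees $\cT_x$ and $\cT_c$, with arrows directed toward the roots. The child edge of color $y$ can be recolored exactly when $\eta(y)=x$. After the move its color is $x$, and $y$ is missing at both of its ends. In other words, the arrow $y\to x$ is reversed, and the root of $\cT_x$ moves to $y$.

Consequently, the colorings reachable by recoloring child edges of $w$ correspond bijectively to the choices of a root in $\cT_x$. We call the corresponding set of pairs $(x,\eta)$ a \emph{re-rooting class}. Let $u:\Gamma\to\mathbb R$ have mean zero. A function $\Psi(x,\eta)$ \emph{represents} $u$ if $\Psi-u(x)$ sums to zero over every re-rooting class. We construct two representations.

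\begin{lemma}\label{lem:reflect}
Let $\bar u$ be the average of $u$ over $\cT_x$, and put $\Psi_1=2\bar u-u(x)$. Then $\Psi_1$ represents $u$, and
\[
 \E[\Psi_1\mid x]=0,\qquad \E\Psi_1^2=\E u(x)^2,\qquad \E\bar u^2=\tfrac12\E u(x)^2.
\]
If $u\ne0$, then for some $x$ the function $\Psi_1(x,\cdot)$ is not a sum of functions of single coordinates $\eta(y)$.
\end{lemma}
\begin{proof}
The function $\bar u$ is the conditional expectation of $u(x)$ given the class. So $\Psi_1$ represents $u$ and, being a reflection of $u(x)$, has the same norm. Let $x'$ be uniform in $\cT_x$. Given the class, $x$ is uniform in the tree, whose average degree is $2(1-1/|\cT_x|)$. The degree of $x$ is the number of $y$ with $\eta(y)=x$, which has mean $d/N$. Hence $\PP(x'\ne x)=d/(2N)$. By symmetry, $\PP(x'=y\mid x)=1/(2N)$ for each $y\in\Gamma\setminus\{x\}$, and so $\E[\bar u\mid x]=u(x)/2$. This proves the remaining identities.

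Take distinct $x,y,z\in\Gamma$. Let $\eta(y)\in\{c,x\}$ and $\eta(z)\in\{c,y\}$, and send all other arrows to $c$. The mixed difference of $\bar u$ over these four maps is
\[
 \tfrac13\bigl(u(x)+u(y)+u(z)\bigr)-\tfrac12\bigl(u(x)+u(y)\bigr).
\]
If it vanishes for all triples, then $u$ is constant, hence zero.
\end{proof}

For $y\in\Gamma$, define $u_y$ on $[q]\setminus\{y\}$ by $u_y(c)=u(y)$ and $u_y(t)=u(t)$ for $t\ne c$. It is a rearrangement of $u$. For $t\ne y$, put $\xi_y^t=\one_{\{\eta(y)=t\}}-1/N$.

\begin{lemma}\label{lem:quadratic}
The function $u$ has a representation
\[
 \Psi_2=-\frac1d\sum_{y\in\Gamma\setminus\{x\}}u_y(\eta(y))-Q,
\]
where, for each $x$, the function $Q$ is a linear combination of products $\xi_y^t\xi_z^{t'}$ with $y\ne z$. The absolute values of the coefficients sum to at most $C_q\|u\|_\infty$.
\end{lemma}
\begin{proof}
Suppose $\theta(x,y)$ is antisymmetric in $x,y$ and depends on $\eta$ only through its restriction to $\Gamma\setminus\{x,y\}$. Then
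\[
 \partial\theta=\sum_{y\in\Gamma\setminus\{x\}}\one_{\{\eta(y)=x\}}\theta(x,y)
 =\sum_{y\in\Gamma\setminus\{x\}}\Bigl(\xi_y^x+\frac1N\Bigr)\theta(x,y)
\]
sums to zero over every class, since each move cancels its reverse. Put $\omega(y,z)=\xi_z^y\,(u(y)-u(z))$ and
\[
 \theta_1(x,y)=u(x)-u(y),\qquad
 \theta_2(x,y)=\frac Nd\sum_{z\in\Gamma\setminus\{x,y\}}\bigl(\omega(y,z)-\omega(x,z)\bigr).
\]
With $Q=\sum_{y\ne x}\xi_y^x\,\theta_2(x,y)$ and all indices in $\Gamma$, we have
\[
 \partial\theta_1=u(x)+\sum_{z\ne x}\omega(x,z),\qquad
 \partial\theta_2=Q-\sum_{z\ne x}\omega(x,z)+\frac1d\sum_{z\ne x}\sum_{y\ne z}\omega(y,z).
\]
Since $u$ has mean zero,
\[
 \sum_{y\ne z}\omega(y,z)=\one_{\{\eta(z)\ne c\}}\bigl(u(\eta(z))-u(z)\bigr)+u(z)=u_z(\eta(z)).
\]
Thus $u(x)-\Psi_2=\partial\theta_1+\partial\theta_2$.
\end{proof}

\subsection{Transport through large trees}
To recolor $e=vw$ from $a$ to $b$, the color missing at $w$ must be $b$. If $\cT_b$ is large, that position can be reached from many starting points. The same is needed for $\cT_a$ after the move, so we weight a configuration by the smaller of the two sizes.

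\begin{proposition}\label{prop:large}
There is an absolute $q_0$ such that $H\le Cq\sum_eD_e$ whenever $s=1$ and $q\ge q_0$.
\end{proposition}
\begin{proof}
Fix $e=vw$ and the frozen colors, so that $U=\{a,b\}$. Let $g(c,x,\eta)^2$ be the conditional mean of $f$ given $\sigma(e)=c$ and $(x,\eta)$. We identify a law on triples $(c,x,\eta)$ with the law on colorings obtained by filling in the rest according to $\mu$. Under $\mu_a$, each triple with $c=a$ has probability $N^{-d-1}$. A recoloring of $e$ or of a child edge of $w$ carries the conditional law given one triple to that given the next. By \eqref{eq:jensen}, the costs of these moves for $g$ are bounded by the corresponding $D_e$ and $D_{e'}$.

When $\{c,x\}=\{a,b\}$, the map $\eta$ is defined on $[q]\setminus\{a,b\}$. For an integer $R$ to be chosen, put
\[
 W(\eta)=\min\{|\cT_a|,|\cT_b|\}\,\one_{\{|\cT_a|,|\cT_b|\le R\}},\qquad Z=N^{-d}\sum_\eta W(\eta).
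\]
By Cayley's formula, the proportion of maps with $|\cT_a|=j$ and $|\cT_b|=k$ is, for large $q$,
\[
 \frac{d!\;j^{j-2}k^{k-2}(q-j-k-1)^{q-j-k}}{(j-1)!\,(k-1)!\,(q-j-k)!\,N^d}.
\]
As $q\to\infty$ this tends to $\beta_j\beta_k$, where $\beta_j=j^{j-1}e^{-j}/j!\asymp j^{-3/2}$. Moreover,
\[
 \sum_{j,k}\min\{j,k\}\beta_j\beta_k=\sum_{i\ge1}\Bigl(\sum_{j\ge i}\beta_j\Bigr)^2=\infty.
\]
So $Z$ exceeds any prescribed constant once $R$, and then $q$, is large. Assume $Z\ge1$.

Let $\lambda_a$ give probability $W(\eta)/(ZN^d)$ to $(a,b,\eta)$. Obtain $\lambda_a'$ from it by moving the root of $\cT_b$ to a uniform vertex of that tree. Define $\lambda_b,\lambda_b'$ symmetrically. We follow the chain
\[
 \mu_a,\quad\lambda_a',\quad\lambda_a,\quad\lambda_b,\quad\lambda_b',\quad\mu_b.
\]
Recoloring $e$ maps $\lambda_a$ to $\lambda_b$, and $\lambda_a\le RN\mu_a$. Hence $\E\dist(\lambda_a,\lambda_b)^2\le RND_e$. The re-rooting uses at most $R$ moves within a class, and each class contains at most one state with $x=b$. Cauchy--Schwarz therefore gives
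\[
 \E\dist(\lambda_a,\lambda_a')^2\le R^2N\sum_{e'\text{ child edge of }w}D_{e'}.
\]
For the same reason, $\lambda_a'$ gives each state probability at most $W/(ZN^d|\cT_b|)\le1/(ZN^d)$. Thus $\lambda_a'\le(N/Z)\mu_a$, and \eqref{eq:L2} yields
\begin{equation}\label{eq:spread}
 \dist(\mu_a,\lambda_a')^2\le2(1+N/Z)\Var_{\mu_a}(g).
\end{equation}

It remains to bound this variance. We have $g_w^2=\mu_a(g^2\mid x)$. With $\bar g=\mu_a(g\mid x)\in[0,g_w]$,
\[
 \mu_a\bigl((g-g_w)^2\mid x\bigr)=2g_w(g_w-\bar g)\le2\Var_{\mu_a}(g\mid x).
\]
The Efron--Stein inequality bounds the mean of $\Var_{\mu_a}(g\mid x)$ by the sum of the variances in the single coordinates $\eta(y)$. Let $w'$ be the child of $w$ entered by the color $y$. Then $g^2$ is an average of $g_{w'}^2$, evaluated at $x_{w'}=\eta(y)$, and the averaging law does not depend on $\eta(y)$. By \eqref{eq:jensen}, the sum of the coordinate variances is at most $\sum_{w'}V_{w'}$ in expectation, where $w'$ ranges over the children of $w$. Now \eqref{eq:V} gives
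\[
 \E\Var_{\mu_a}(g)\le2V_w+4\sum_{w'}V_{w'}\le\frac4q\Bigl(K_w+\sum_{w'}K_{w'}\Bigr).
\]
Combining the five steps of the chain,
\[
 H_e\le CR^2q\Bigl(D_e+\sum_{e'}D_{e'}\Bigr)+C\Bigl(\frac1q+\frac1Z\Bigr)\Bigl(K_w+\sum_{w'}K_{w'}\Bigr).
\]
After summation over $e$, the last term is at most $2C(1/q+1/Z)H$. Choose $R$ and $q_0$ to make this at most $H/2$.
\end{proof}

\section{Entropy mixing}\label{sec:entropy}

\subsection{Posterior concentration}
In this subsection $s=1$ and $q$ is fixed. Let $E_r(w)$ consist of the child edges of the vertices at distance less than $r$ below $w$. Fix the color entering $w$. Let $\cC_r(w)$ partition the colorings of $\TT_w$ into their connected components under single recolorings of edges in $E_r(w)$. For a mean-zero function $u$ on $\Gamma$, put
\[
 m_r(u)=\E[u(x_w)\mid\cC_r(w)].
\]
Its law does not depend on $w$ or, after renaming colors, on the entering color.

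\begin{lemma}\label{lem:posterior}
For every integer $k\ge1$ and every $r\ge0$,
\[
 \|m_r(u)\|_{2k}\le C_{q,k}\,(3/4)^r\,\|u\|_\infty.
\]
\end{lemma}
\begin{proof}
Suppose $\Psi$ represents $u$. Each class of $\cC_{r+1}(w)$ is closed under re-rooting, so $m_{r+1}(u)=\E[\Psi\mid\cC_{r+1}(w)]$. Let $\widehat\Psi$ be the conditional expectation of $\Psi$ given $X_w$ and the classes $\cC_r(w')$ of all children. This conditioning is finer than $\cC_{r+1}(w)$. Hence
\begin{equation}\label{eq:hat}
 \|m_{r+1}(u)\|_{2k}\le\|\widehat\Psi\|_{2k}.
\end{equation}
Given $X_w$, the child subtrees are independent. So $\widehat\Psi$ is obtained by applying $m_r$ separately to each mean-zero factor depending on a single $\eta(y)$.

First put $\alpha_r=\sup_{u\ne0}\|m_r(u)\|_2^2/\|u\|_2^2\le1$. Lemma~\ref{lem:reflect} gives $\alpha_1=1/2$. Given $x$, expand $\Psi_1=\sum_J\Psi_{1,J}$ into its orthogonal Hoeffding components in the variables $(\eta(y))_{y\in J}$. The component $J=\varnothing$ vanishes. By Lemma~\ref{lem:reflect} and compactness, the components with $|J|\ge2$ carry at least a fraction $\gamma=\gamma(q)>0$ of $\|\Psi_1\|_2^2=\|u\|_2^2$. Passing to $\widehat\Psi_1$ preserves orthogonality and multiplies the squared norm of the component $J$ by at most $\alpha_r^{|J|}$. Therefore
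\[
 \alpha_{r+1}\le(1-\gamma)\alpha_r+\gamma\alpha_r^2,
\]
and $\alpha_r\to0$.

Next let $M_r(k)$ be the supremum of $\|m_r(u)\|_{2k}$ over mean-zero $u$ with $\|u\|_\infty\le1$, and put $M_r(0)=0$. Since $M_r(k)^{2k}\le\alpha_r$, we have $M_r(k)\to0$. Apply \eqref{eq:hat} to $\Psi_2$. Independence gives $\|\widehat Q\|_{2k}\le C_qM_r(k)^2$. Given $X_w$, the linear part of $\widehat\Psi_2$ is $d^{-1}\sum_yY_y$ for $d$ independent centered variables with $\|Y_y\|_{2j}\le M_r(j)$ for all $j\ge1$. In the expansion of $\E(\sum_yY_y)^{2k}$, every nonzero mixed term has all exponents at most $2k-2$. Thus
\[
 \E\Bigl(\sum_yY_y\Bigr)^{2k}\le d\,M_r(k)^{2k}+C_{q,k}M_r(k-1)^{2k}.
\]
Since $d^{-1+1/(2k)}\le2^{-1/2}$, we obtain
\[
 M_{r+1}(k)\le\bigl(2^{-1/2}+C_qM_r(k)\bigr)M_r(k)+C_{q,k}M_r(k-1).
\]
The factor in parentheses is at most $0.72$ for large $r$. Induction on $k$ finishes the proof.
\end{proof}

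The next lemma turns such tail estimates into entropy bounds. It is the usual duality between sub-Gaussian tails and entropy, and it plays the role of the finite-output bound in~\cite{Wang26}.

\begin{lemma}\label{lem:tilt}
Let $0\le\rho\le B$ be a probability density with respect to $\lambda$, and suppose $\lambda(|\rho-1|>\kappa)\le\delta<1$. For every $F>0$,
\[
 \bigl(\sqrt{\lambda(\rho F)}-\sqrt{\lambda(F)}\bigr)^2\le C\Bigl(\kappa^2+\frac{B^2}{\log(1/\delta)}\Bigr)\Ent_\lambda(F).
\]
\end{lemma}
\begin{proof}
Put $Y=\rho-1$ and $\upsilon=\kappa^2+B^2/\log(1/\delta)$. Then $Y$ is centered and $\lambda(e^{Y^2/\upsilon})\le e+1$. Hence $\log\lambda(e^{tY})\le C\upsilon t^2$ for all real $t$. Normalize $\lambda(F)=1$. The variational formula for entropy gives $t\lambda(FY)\le\Ent_\lambda(F)+C\upsilon t^2$, so $\lambda(FY)^2\le4C\upsilon\Ent_\lambda(F)$. Finally, $|\sqrt{\lambda(\rho F)}-1|\le|\lambda(FY)|$.
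\end{proof}

\subsection{Entropy factorization}
For $x,y>0$ and $\tau\ge0$, define
\begin{gather*}
 \varphi(x,y)=x\log\frac xy-x+y,\qquad \varphi_\tau(x,y)=\sup_{t\le\tau}\{tx-(e^t-1)y\},\\
 h_\tau(x,y)=(\sqrt x-\sqrt y)^2\Bigl(1+\min\Bigl\{\tau,\log_+\frac xy\Bigr\}\Bigr).
\end{gather*}
The functions $\varphi,\varphi_\tau$ are nonnegative, homogeneous, and jointly convex. They agree when $x\le e^\tau y$, and otherwise $\varphi_\tau\le\tau x$. One-variable calculus gives $\varphi\asymp h_\infty$, so $\varphi_\tau\le Ch_\tau$ for $\tau\ge1$. We also use $\Ent(F)=\min_{y>0}\E\varphi(F,y)$, where the minimum is attained at $y=\E F$. From now on, fix $\tau=3\log q$.

The following proof is the martingale method of Lee and Yau~\cite{LY98}, applied to a truncated cost; compare Goel's analysis of the top-random transposition shuffle~\cite{Goel04}.

\begin{lemma}\label{lem:star}
Let $X$ be a uniform injective $k$-tuple from a palette of size $k+s\le q$. Let $X^{(i)}$ be obtained by giving coordinate $i$ a uniform unused color. For every $F>0$,
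\[
 \Ent(F)\le2\sum_{i=1}^k\E\,\varphi_\tau\bigl(F(X),F(X^{(i)})\bigr).
\]
\end{lemma}
\begin{proof}
Normalize $\E F=1$. Write $I_i$ for the $i$th expectation on the right, and put $p=1/(k+s)$. For a color $c$, let $G_c(i)=\E[F\mid X_i=c]$ and $G_c(0)=\E[F\mid c\text{ is unused}]$. Regard $G_c$ as a function of the position of $c$. It has mean one and is at most $q$. We claim that
\begin{equation}\label{eq:onecolor}
 \Ent(G_c)\le2p\sum_{i=1}^k\varphi_\tau(G_c(i),G_c(0)).
\end{equation}
If $G_c(0)\ge q^{-2}$, the truncation is inactive, and we take $y=G_c(0)$ in the minimum formula for entropy. Otherwise, taking $t=\log q$ in the definition of $\varphi_\tau$ shows that the right side is at least $2((1-q^{-2})\log q-q^{-1})\ge\log q\ge\Ent(G_c)$.

Given $X_i=c$, the tuple $X^{(i)}$ is uniform among those not using $c$. So \eqref{eq:onecolor} and convexity give
\[
 \sum_i\Ent\bigl(\E[F\mid X_i]\bigr)=p\sum_{i,c}\varphi(G_c(i),1)\le\sum_c\Ent(G_c)\le2\sum_iI_i.
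\]
By induction on $k$, we have $\E\Ent(F\mid X_i)\le2\sum_{j\ne i}I_j$. Summing the entropy chain rule over $i$ yields $k\Ent(F)\le2\sum_iI_i+2(k-1)\sum_iI_i$.
\end{proof}

\begin{proposition}\label{prop:factor}
For every $s\ge1$,
\begin{equation}\label{eq:factor}
 \Ent_\mu(f)\le C\sum_e\E\,h_\tau(\mu_a(f),\mu_b(f))\le C\log q\;H.
\end{equation}
If $F$ is the conditional expectation of $f$ given $\cF_w$ and the tuples $X_v$ at all vertices $v$ within distance $r$ below $w$, including $w$, then
\begin{equation}\label{eq:localfactor}
 \E\Ent(F\mid\cF_w)\le C\log q\sum_{v\text{ within distance }r\text{ below }w}K_v.
\end{equation}
\end{proposition}
\begin{proof}
Reveal the tuples $X_v$ in breadth-first order, and let $\mathcal G$ be the information revealed before $X_v$. The term of the entropy chain rule at $v$ is $\E\Ent(\E[f^v\mid\mathcal G,X_v]\mid\mathcal G)$. Since $\mathcal G\subseteq\cF_v$, and $X_v$ is independent of $\cF_v$ given $\mathcal G$, convexity of entropy bounds this term by $\E\Ent(f^v\mid\cF_v)$. Apply Lemma~\ref{lem:star}, then \eqref{eq:sibling} with $\psi=\varphi_\tau$. This proves \eqref{eq:factor}. For \eqref{eq:localfactor}, start from $\cF_w$ and stop after depth $r$.
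\end{proof}

\subsection{Absorbing the deeper terms}
We first complete the case of one missing color.

\begin{proposition}\label{prop:one}
If $s=1$ and $q\ge4$, then $H\le Cq\sum_eD_e$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:large}, it suffices to prove $H\le C_q\sum_eD_e$ for each fixed $q$. Fix $e=vw$ with $U=\{a,b\}$, and put
\[
 \nu_a=\mu_a(\,\cdot\mid x_w=b),\qquad \rho=N\mu_a\bigl(x_w=b\mid\cC_r(w)\bigr).
\]
Recoloring $e$ maps $\nu_a$ to the symmetrically defined $\nu_b$. Hence $\E\dist(\nu_a,\nu_b)^2\le ND_e$. Resampling a sample of $\nu_a$ uniformly in its $\cC_r(w)$-class produces the law $\rho\mu_a$. The classes are connected and have size bounded in terms of $q,r$, and $\nu_a\le N\mu_a$. Thus
\[
 \E\dist(\nu_a,\rho\mu_a)^2\le C_{q,r}\sum_{e'\in E_r(w)}D_{e'}.
\]

We have $\rho-1=m_r(N\one_{\{b\}}-1)$. For fixed $k$ and large $r$, Lemma~\ref{lem:posterior} and Markov's inequality give
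\[
 \mu_a\bigl(|\rho-1|>(7/8)^r\bigr)\le(6/7)^{kr}.
\]
The density $\rho$ is at most $q$ and depends only on the tuples within distance $r$ below $w$. We may therefore replace $f$ by the function $F$ in \eqref{eq:localfactor} when comparing $\rho\mu_a$ with $\mu_a$. Lemma~\ref{lem:tilt} gives
\[
 \E\dist(\rho\mu_a,\mu_a)^2\le C_q\Bigl((7/8)^{2r}+\frac1{kr}\Bigr)\sum_{v'\text{ within distance }r\text{ below }w}K_{v'}.
\]
The same estimates hold with $a,b$ exchanged. Combine them and sum over $e$. Each $K_{v'}$ occurs at most $r+1$ times, so
\[
 H\le C_{q,r}\sum_eD_e+C_q(r+1)\Bigl((7/8)^{2r}+\frac1{kr}\Bigr)H.
\]
Choose $k$, and then $r$, so that the last coefficient is at most $1/2$.
\end{proof}

Now let $s$ be arbitrary. For the heat-bath chain we must avoid moves at which $L_e$ is atypically large. Put $\ell=8(1+s^2/q)$ and, for $e=vw$, define
\[
 \nu_{ab}=\mu_a(\,\cdot\mid b\in S_w,\ |L_e|\le\ell).
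\]
Given $b\in S_w$, the variable $|L_e|-2$ is hypergeometric with mean $(s-1)^2/(q-2)\le2s^2/q$. Its moment generating function is at most that of the corresponding binomial variable~\cite{Hoe63}. Thus
\begin{equation}\label{eq:tail}
 \mu_a(|L_e|>\ell\mid b\in S_w)\le4e^{2s^2/q}\,2^{-\ell}\le\delta:=\tfrac12e^{-s^2/q}.
\end{equation}
In particular, the event defining $\nu_{ab}$ has probability at least $s/(2q)$.

\begin{lemma}\label{lem:many}
For every edge $e=vw$, we have $\E\dist(\mu_a,\nu_{ab})^2\le Cs^{-1/5}K_w$.
\end{lemma}
\begin{proof}
The density of $\nu_{ab}$ with respect to $\mu_a$ depends only on $S_w$, so we may replace $f$ by $g_w^2$. Averaged over the $s$ choices of $b$, this density is at most $2q\ell/s^2=16(1+q/s^2)$. By \eqref{eq:L2} and \eqref{eq:V},
\[
 \E\dist(\mu_a,\nu_{ab})^2\le C\Bigl(1+\frac q{s^2}\Bigr)V_w\le C\Bigl(\frac sq+\frac1s\Bigr)K_w.
\]
This proves the lemma when $s\le q^{3/4}$.

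Suppose $s>q^{3/4}$, and put $\nu'_{ab}=\mu_a(\,\cdot\mid b\in S_w)$. If $b\notin S_w$, replace a uniform element of $S_w$ by $b$. This couples the laws of $S_w$ under $\mu_a$ and $\nu'_{ab}$. Different values of $b$ use different terms of \eqref{eq:BL}, so
\[
 \E\dist(\mu_a,\nu'_{ab})^2\le K_w/s.
\]
Next apply Lemma~\ref{lem:tilt} to the density of $\nu_{ab}$ with respect to $\nu'_{ab}$. By \eqref{eq:tail}, we may take $B=2$ and $\kappa=2\delta$. The minimum formula for entropy gives $\Ent_{\nu'_{ab}}(g_w^2)\le(q/s)\Ent_{\mu_a}(g_w^2)$. Together with \eqref{eq:localfactor} for $r=0$, this yields
\[
 \E\dist(\nu'_{ab},\nu_{ab})^2\le C\,\frac q{s^2}\cdot\frac qs\,\log q\;K_w\le Cq^{-1/4}\log q\;K_w\le Cs^{-1/5}K_w.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:many}
There is an absolute $s_0$ such that, for $s\ge s_0$ and for either chain on $\TT$,
\[
 H\le CA\,\cE(\sqrt f,\sqrt f),\qquad \Ent_\mu(f)\le CA\Lambda\,\cE(f,\log f).
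\]
\end{proposition}
\begin{proof}
Recoloring $e$ preserves $L_e$ and maps $\nu_{ab}$ to $\nu_{ba}$. For both chains, $q/s^2\le8Ar_e$ on the event $|L_e|\le\ell$. Hence \eqref{eq:jensen} gives, for nonnegative jointly convex $\psi$,
\begin{equation}\label{eq:middle}
 \E\,\psi(\nu_{ab}(f),\nu_{ba}(f))\le16A\;\mu\Bigl[r_e\sum_{b\in L_e}\psi\bigl(f(\sigma),f(\sigma^{e\to b})\bigr)\Bigr].
\end{equation}
Take $\psi=(\sqrt x-\sqrt y)^2$, use Lemma~\ref{lem:many} on both sides of the move, and sum over $e$. We get $H\le CA\,\cE(\sqrt f,\sqrt f)+Cs^{-1/5}H$, which proves the first assertion.

For the second, we need the following inequality for $t\ge0$:
\begin{equation}\label{eq:perturb}
 h_t(x,y)\le12h_\infty(x',y')+16e^{2t}\zeta^2,\qquad
 \zeta^2=(\sqrt x-\sqrt{x'})^2+(\sqrt y-\sqrt{y'})^2.
\end{equation}
It is immediate if $\zeta\ge\frac14e^{-t/2}|\sqrt x-\sqrt y|$. Otherwise $|\sqrt{x'}-\sqrt{y'}|\ge\frac12|\sqrt x-\sqrt y|$. If also $x>y$, then $\sqrt{x'}\ge\frac34\sqrt x$ and $\sqrt{y'}\le2\max\{\sqrt y,e^{-t/2}\sqrt x\}$. Thus $\log(x'/y')\ge\min\{t,\log(x/y)\}-2$, and \eqref{eq:perturb} follows.

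Take $t=\frac1{10}\log s$, so that $h_\tau\le\frac{1+\tau}{1+t}h_t\le C\Lambda h_t$. Apply \eqref{eq:perturb} with $(x,y)=(\mu_a(f),\mu_b(f))$ and $(x',y')=(\nu_{ab}(f),\nu_{ba}(f))$. Lemma~\ref{lem:many} gives $e^{2t}\,\E\zeta^2\le CK_w$. For the other term use $h_\infty\le C\varphi$, then \eqref{eq:middle} with $\psi=\varphi$, and finally $\varphi(x,y)\le(x-y)\log(x/y)$. By \eqref{eq:factor},
\[
 \Ent_\mu(f)\le C\Lambda\bigl(A\,\cE(f,\log f)+H\bigr).
\]
The first assertion and $4\cE(\sqrt f,\sqrt f)\le\cE(f,\log f)$ complete the proof.
\end{proof}

\section{Mixing bounds}\label{sec:mix}
We now prove Theorem~\ref{thm:main}. An upper bound on $H$ by a Dirichlet form of $\sqrt f$ has two consequences. By \eqref{eq:factor}, it gives a log-Sobolev inequality with an extra factor $C\log q$; a general real $g$ is handled by passing to $|g|$ and using continuity. It also gives a Poincar\'e inequality with only a constant loss. Indeed, for $f=(1+\epsilon g)^2$ and $\epsilon\to0$, we have $\Ent(f)=2\epsilon^2\Var(g)+o(\epsilon^2)$, while the first inequality in \eqref{eq:factor} gives $\Ent(f)\le C(1+O(\epsilon))H$.

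Suppose first that $s\ge s_0$. Embed $T$ in the $\Delta$-regular tree so that it contains the root, and consider functions of the colors on $T$. Given those colors, the mean rate of each recoloring of an edge $e\in T$ in $\TT$ is at most its rate in $T$. This is clear for the proposal chain. For the heat-bath chain, the mean rates of the $|L_e^T|-1$ possible recolorings are equal by symmetry. Their sum is at most $1-1/|L_e^T|$, because $L_e^{\TT}\subseteq L_e^T$. Proposition~\ref{prop:many} therefore proves \eqref{eq:PI}--\eqref{eq:MLSI} on $T$.

For arbitrary $s$, embed $T$ instead in the $(q-1)$-regular tree, and put $s_v=q-\deg_T(v)$. Given the coloring of $T$, the missing colors $x_v$, $v\in T$, are independent, and each is uniform among the $s_v$ colors missing at $v$ in $T$. Proposition~\ref{prop:one} thus gives
\begin{equation}\label{eq:weighted}
 \Var_\pi(g)+\frac{\Ent_\pi(g^2)}{\log q}\le C\sum_{e=vw}\frac q{s_vs_w}\,\pi\Bigl[\sum_{b\in L_e}(\nabla_{e,b}g)^2\Bigr].
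\end{equation}
For the proposal chain, $q/(s_vs_w)\le Ar_e$. Since $|L_e|\le2\min\{s_v,s_w\}$, the right side is also at most
\begin{equation}\label{eq:weighted2}
 C\sum_{e=vw}\frac q{\max\{s_v,s_w\}}\,\pi[\Var_e(g)].
\end{equation}
If $s<s_0$, these last weights are at most $s_0A$ for the heat-bath chain. This proves \eqref{eq:PI} and \eqref{eq:LSI} in the remaining range. There $\log q\le C\Lambda$, so \eqref{eq:LSI} implies \eqref{eq:MLSI}.

The weight of $e=vw$ in \eqref{eq:weighted2} is at most $2\min\{\deg v,\deg w\}$. The edge $e$ lies in $\deg v+\deg w-1$ update sets of the neighboring-edge chain. Each has expected conditional variance at least $\pi[\Var_e(g)]$ and contains at most two edges. Hence \eqref{eq:weighted2} is at most $C\mathcal D_2(g)$, which proves the last assertion of Theorem~\ref{thm:main}.

\paragraph{Relaxation and mixing times.}
The update of an edge is, on each of its fibers, a convex combination of the identity and a conditional expectation. So the transition matrix $P$ is positive semidefinite. Its Dirichlet form is $\cE/(n-1)$, and \eqref{eq:PI} gives $t_{\mathrm{rel}}\le CAn$.

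Since $A\Lambda\ge1$ increases with $\Delta$, we may assume $\Delta\le n$. If $q>16\Delta$, the line graph has maximum degree less than $q/8$, and path coupling~\cite{BD97} gives $t_{\mathrm{mix}}(\varepsilon)\le Cn\log(n/\varepsilon)$ for both chains. Assume therefore that $q\le16n$.

Fix a starting coloring. Let $p$ be the density with respect to $\pi$ after $j$ steps, and let $\tilde p$ be the density after a Poisson number of steps with mean $j$. By \eqref{eq:MLSI} and Pinsker's inequality,
\[
 \|\tilde p-1\|_1\le\sqrt{2n\log q}\;e^{-j/(CA\Lambda n)}.
\]
The Poisson variable equals $j$ with probability at least $1/B$, where $B=3\sqrt j$. Hence $p\le B\tilde p$. Split $p$ into $\min\{p,B\}$ and a remainder, whose $L^1$ norm is at most $B\|\tilde p-1\|_1$. Applying $L^2$ contraction to the first part gives
\[
 \|P^jp-1\|_1\le Be^{-j/t_{\mathrm{rel}}}+2B\|\tilde p-1\|_1.
\]
Both $A$ and $\Lambda$ are polynomially bounded in $n$. The right side is therefore at most $\varepsilon$ for $j=\lceil C'A\Lambda n\log(n/\varepsilon)\rceil$ with a large absolute $C'$. This proves \eqref{eq:mix} and completes the proof of Theorem~\ref{thm:main}.

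\paragraph{Lower bounds.}
To prove Theorem~\ref{thm:lower}, let both endpoints of $e$ have degree $\Delta$. Given $\sigma(e)$, their missing sets are independent uniform $s$-subsets of the other colors. Thus $\pi(|L_e|-1)=s^2/(q-1)$. For both chains it follows that $\pi[r_e(|L_e|-1)]\le3/A$. The indicator $g_a=\one_{\{\sigma(e)=a\}}$ therefore satisfies
\[
 \cE(g_a,g_a)\le\frac3{qA},\qquad\Var_\pi(g_a)=\frac{q-1}{q^2},\qquad\Ent_\pi(g_a^2)=\frac{\log q}q.
\]
This proves the first assertion.

For the second, let $(\sigma_t)$ be the continuous-time chain in which each edge is updated at rate one, and put $t=\frac1{40}A\log n$. Apply Jensen's inequality to the spectral measure of each $g_a$ and sum over $a$. For a stationary start we obtain
\begin{equation}\label{eq:overlap}
 \PP\bigl(\sigma_t(e)=\sigma_0(e)\bigr)-\frac1q\ge\Bigl(1-\frac1q\Bigr)e^{-4t/A}\ge\frac34n^{-1/10}.
\end{equation}
Put $k=\lfloor\sqrt n\rfloor$ and $j=\lfloor n^{1/3}\rfloor$. On a path, mark $k$ interior edges at mutual distance at least $3j$. Attach $\Delta-2$ leaves to each of their endpoints. For large $n$, the length of the path can be chosen so that the tree has exactly $n$ vertices. By \eqref{eq:overlap}, there is a starting coloring $\sigma_0$ for which the number $Y$ of marked edges agreeing with $\sigma_0$ at time $t$ has mean at least $k/q+\frac34kn^{-1/10}$.

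The color of a marked edge at time $t$ is unchanged if we suppress all updates at distance greater than $j$ from it, unless $j$ consecutive path edges leading to it are updated in order. That exception has probability at most $2t^j/j!=o(n^{-2})$. So, outside an event of probability $o(1/n)$, the variable $Y$ equals a sum of $k$ independent indicators. Under $\pi$, the same statistic has mean $k/q$ and variance $O(k)$, because the colors along the path form a Markov chain with nontrivial eigenvalue $-1/(q-1)$. Since $kn^{-1/10}/\sqrt k\to\infty$, the total variation distance at time $t$ tends to one. With probability $1-o(1)$, the chain has made at least $(n-1)t/2$ steps by then. Hence $t_{\mathrm{mix}}(1/4)>(n-1)t/2$ for large $n$, as required.

\medskip
The gap between the two mixing bounds is largest at $q=\Delta+1$. There the worst-case heat-bath mixing time, for large $n$, lies between constant multiples of $\Delta n\log n$ and $\Delta\log\Delta\cdot n\log n$. Since \eqref{eq:LSI} is sharp, a better log-Sobolev constant cannot close this gap.

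\begin{thebibliography}{99}
\bibitem{BD97} R.~Bubley and M.~Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. In \emph{FOCS}, 1997.
\bibitem{CCFV25} C.~Carlson, X.~Chen, W.~Feng, and E.~Vigoda. Optimal mixing for randomly sampling edge colorings on trees down to the max degree. In \emph{SODA}, 2025. arXiv:2407.04576.
\bibitem{DHP20} M.~Delcourt, M.~Heinrich, and G.~Perarnau. The Glauber dynamics for edge-colorings of trees. \emph{Random Structures \& Algorithms} 57, 2020. arXiv:1812.05577.
\bibitem{DS87} P.~Diaconis and M.~Shahshahani. Time to reach stationarity in the Bernoulli--Laplace diffusion model. \emph{SIAM J. Math. Anal.} 18, 1987.
\bibitem{DGJ06} M.~Dyer, L.~A.~Goldberg, and M.~Jerrum. Systematic scan for sampling colorings. \emph{Ann. Appl. Probab.} 16, 2006.
\bibitem{Goel04} S.~Goel. Modified logarithmic Sobolev inequalities for some models of random walk. \emph{Stochastic Process. Appl.} 114, 2004.
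\bibitem{Haqi26} A.~Haqi. Sampling line-graph colorings with constant extra colors. arXiv:2609.27440.
\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{LY98} T.-Y.~Lee and H.-T.~Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1998.
\bibitem{MSW04} F.~Martinelli, A.~Sinclair, and D.~Weitz. Glauber dynamics on trees: boundary conditions and mixing time. \emph{Comm. Math. Phys.} 250, 2004.
\bibitem{Miz26} C.~Mizgerd. The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings. arXiv:2612.51126.
\bibitem{SZ17} A.~Sly and Y.~Zhang. The Glauber dynamics of colorings on trees is rapidly mixing throughout the nonreconstruction regime. \emph{Ann. Appl. Probab.} 27, 2017. arXiv:1412.3156.
\bibitem{WYZ26} C.~Wang, Y.~Yoshida, and Z.~Zhang. Approximate colorwise tensorization of entropy and optimal mixing of the Wang--Swendsen--Koteck\'y dynamics. arXiv:2607.10119.
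\bibitem{Wang26} H.~Wang. Optimal mixing for local edge-coloring dynamics on trees. arXiv:2610.30625.
\end{thebibliography}
\end{document}
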